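# An elementary proof of the inverse theorem for Milićević's directional Gowers norms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a prime $p$. All vector spaces are finite-dimensional over $\mathbb F_p$. Write $\omega=e^{2\pi i/p}$, $\mathbb D$ for the closed unit disc, $\partial_hf(x)=f(x+h)\overline{f(x)}$, and $\Delta_hF(x)=F(x+h)-F(x)$. For subspaces $H_1,\dots,H_d\le G$, the directional Gowers norm is given by
$$\|f\|_{U(H_1,\dots,H_d)}^{2^d}=\mathbb E_{x\in G,\,h_i\in H_i}\,\partial_{h_1}\cdots\partial_{h_d}f(x).$$
We give a new proof of the main theorem of Milićević [M21].

**Theorem 1.** *Let $G=G_1\oplus\dots\oplus G_k$ and $0\le r<p$. Suppose that $f:G\to\mathbb D$ satisfies $\|f\|_{U(G_1,\dots,G_k,G,\dots,G)}\ge c>0$, with $r$ copies of $G$. Then there are a polynomial $P:G\to\mathbb F_p$ of degree at most $k+r-1$ and functions $g_i:G\to\mathbb D$, with $g_i$ independent of the $i$th coordinate, such that*
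$$\mathbb E_x\, f(x)\,\omega^{P(x)}\prod_{i=1}^k g_i(x)\ \ge\ \Big(\exp^{(O_{k,r}(1))}\big(O_{k,r,p}(c^{-1})\big)\Big)^{-1}.$$

Here $\exp^{(a)}$ is the $a$-fold iterated exponential. The abstract and the proof in [M21] assume $r<p$, but the theorem displayed there allows $r=p$. The appendix settles that boundary case, so we prove the displayed statement in every case in which it is true.

**Theorem 1′.** *When $r=p$, the conclusion of Theorem 1 holds for $k=1$. It fails, even qualitatively, for every $k\ge2$.*

### Previous work

The proof in [M21] rests on the inverse theorem for Freiman multihomomorphisms of Gowers and Milićević [GM]. It also uses the Balog–Szemerédi–Gowers and Freiman theorems, the comparison of partition rank with analytic rank, and an approximation theorem for cubical convolutions.

Milićević [M26] recently gave a more direct proof of the multihomomorphism theorem, with quasipolynomial bounds. Substituting it into [M21] is the simplest previous route to Theorem 1 that I know. That route needs an abstract Balog–Szemerédi–Gowers theorem, the partition rank theorem, a multilinear Bogolyubov argument, and an extension theory for multilinear maps on varieties.

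The case $k=1$ is the inverse theorem for the $U^{r+1}$ norm, proved qualitatively in [BTZ, TZ10] and quantitatively in [GM, M26]. For $U^4$, Peluse [P] gave a shorter proof, and Green and Peluse [GP] obtained polynomial bounds. The case $k=1$, $r=p$ is known qualitatively [BSST]. Tidor [T] identified a symmetrisation problem as the obstacle to bounds for general $p$.

### What is new

Our proof of Theorem 1 is self-contained. It uses Cauchy–Schwarz, Parseval, random sampling and linear algebra, and none of the results above. In particular, it gives a short proof of the quantitative inverse theorem for all Gowers norms in high characteristic. We obtain the bound stated in [M21], and do not match the better bounds of [M26, P, GP] in the cases they treat.

The new argument is the proof of Theorem 2 below. We construct a function whose failures of multilinearity lie, at almost every point, in a short list of sums of functions of fewer variables. We then remove the sets of variables that these functions may depend on, one set at a time.

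Several ingredients are adapted from earlier work:

- dependent random choice, from Gowers [G];
- self-correction, from Blum, Luby and Rubinfeld [BLR];
- sampling of translates, as in Bogdanov and Viola [BV];
- the Fourier reduction, from [G, Ma];
- the symmetry argument, from Green and Tao [GT] and Samorodnitsky [S], used as in [M21].

Treating approximate linearity as a cohomological problem goes back to Kazhdan and Ziegler [KZ]. Short lists of multilinear error terms also appear in [M26].

### Conventions

In a statement with a parameter $c$, a quantity is *bounded* if it is at most $\exp^{(a)}(C/c)$. Here $a$ depends only on the number of variables ($d$, or $k$ and $r$), and $C$ may also depend on $p$. A positive quantity is *large* if its reciprocal is bounded. A set is *dense* if its density is large. We compose such bounds a number of times that depends only on the number of variables, which preserves their form.

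A vector-valued function on a product of sets is *lower order* if it is a sum of functions each independent of some coordinate. On a product of vector spaces, translates of lower-order functions are lower order. If $M$ is multilinear, then $x\mapsto M(x+u)-M(x)$ is lower order for each $u$.

**Theorem 2.** *Let $X=V_1\times\dots\times V_d$ be a product of $d\ge1$ vector spaces, $H$ a vector space, $A\subseteq X$ and $F:X\to H$. Suppose there are lower-order functions $\ell_u:X\to H$, for $u\in X$, such that*
$$\mathbb P_{x,u\in X}\big(x\in A\ \text{ and }\ F(x+u)-F(x)=\ell_u(x)\big)\ge c .$$
*Then there are a multilinear $M$ and a lower-order $\ell$ such that $F=M+\ell$ on a subset of $A$ that is dense in $X$.*

## 2. Two preliminary lemmas

**Lemma 3.** *Let $(T_x)_{x\in\Omega}$ be a finite family of subsets of a finite set $T$, each of density at least $\eta$, and let $0<\varepsilon<1$.*

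*(a) (Sampling.) Some set of at most $\lceil\eta^{-1}\log(1/\varepsilon)\rceil$ elements of $T$ meets $T_x$ for all but $\varepsilon|\Omega|$ of the $x$.*

*(b) (Packing.) There are at most $2/\eta$ members of the family such that every member meets one of them in density at least $\eta^2/2$.*

*Proof.* For (a), choose the elements independently at random.

For (b), take a maximal subfamily whose pairwise intersections have density less than $\eta^2/2$. Suppose it has $m$ members, whose densities sum to $\mu\ge m\eta$. Cauchy–Schwarz applied to the sum of their indicators gives $\mu^2\le\mu+m^2\eta^2/2\le\mu+\mu^2/2$. Hence $\mu\le2$. ∎

For a function $\phi$ on a product of vector spaces, define its $i$th *defect* by
$$D_i\phi(s,t,w)=\phi(s+t,w)-\phi(s,w)-\phi(t,w).$$
Here $s,t\in V_i$, and $w$ denotes the other coordinates. The function $\phi$ is multilinear exactly when all its defects vanish. For $i\ne j$ we have $D_iD_j=D_jD_i$.

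A *seminorm* on a vector space $W$ is a subadditive map $\|\cdot\|:W\to[0,\infty]$ with $\|0\|=0$ and $\|\lambda w\|=\|w\|$ for $\lambda\ne0$.

**Lemma 4 (correction).** *Let $W$ have a seminorm, let $U\le W$ have dimension $m$, and let $\phi:V_1\times\dots\times V_n\to W$. Suppose that each $D_i\phi$ is within distance $K$ of $U$ outside a set of density $\theta$, where $\theta$ is sufficiently small in terms of $n$. Then, with $K'=C_{n,p}^{\,m+1}K$, there is a function $\phi'$ such that:*

- *$\|D_i\phi'\|\le K'$ everywhere, for all $i$;*
- *$\phi-\phi'$ is within $K'$ of $U$ outside a set of density $O_n(\theta)$.*

*Proof.* **Removing the exceptional set.** Write $w\approx w'$ if $w-w'$ is within $O_n(K)$ of $U$. Say "usually" for "with probability $1-O_n(\theta)$". Put
$$R(z,y)=\Delta_{z_1}\cdots\Delta_{z_n}\phi(y),$$
where $z_i$ acts on the $i$th coordinate.

Fix any $z$. If $y$ and $t\in V_i$ are uniformly random, then $R(z,y+t)-R(z,y)$ is a signed sum of $2^{n-1}$ expressions
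$$D_i\phi(y_i+z_i,t,w)-D_i\phi(y_i,t,w),$$
and each argument here is uniformly distributed. Changing one coordinate at a time, we find that usually $R(z,y)\approx R(z,y')$ for independent $y,y'$. So for every $z$ we can choose $\phi_1(z)$ such that usually $\phi_1(z)\approx R(z,y)$.

The identity $\Delta_{s+t}g(y)=\Delta_sg(y)+\Delta_tg(y+s)$ and a union bound over three events now give $D_i\phi_1\approx0$ everywhere.

Also $\Delta_{z_i}\phi(y_i,w)=\phi(z_i,w)+D_i\phi(y_i,z_i,w)$. Applying this for $i=1,\dots,n$ shows that usually $R(z,y)\approx\phi(z)$ when both $z$ and $y$ are random. Hence usually $\phi_1(z)\approx\phi(z)$.

**Removing $U$.** All values of all the $D_i\phi_1$ are within $K_1=O_n(K)$ of $U$. If some nonzero $e\in U$ has $\|e\|\le3pK_1$, replace $U$ by a complement of $\langle e\rangle$ in $U$, and $K_1$ by $(3p+1)K_1$. After at most $m$ steps, every nonzero element of $U$ has seminorm greater than $3pK_1$.

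Choose $U$-valued functions $c_i$ with $\|D_i\phi_1-c_i\|\le K_1$ everywhere. If a signed sum of at most $3p$ values of the defects is zero, the corresponding sum of values of the $c_i$ is then zero too. Therefore $D_jc_i=D_ic_j$ for $i\ne j$. Moreover, with the other coordinates fixed,
$$c_i(s,t)=c_i(t,s),\qquad c_i(s,t)+c_i(s+t,v)=c_i(s,t+v)+c_i(t,v),\qquad \sum_{a=0}^{p-1}c_i(as,s)=0 .$$
These identities say that the operation
$$(s,u)+(t,u')=(s+t,\ u+u'+c_i(s,t))$$
makes $V_i\times U$ an abelian group killed by $p$, with zero element $(0,-c_i(0,0))$. It is thus a vector space. Its projection to $V_i$ has a linear section $s\mapsto(s,b(s))$ with $b=0$ on a fixed basis of $V_i$.

Do this for every value of the other coordinates. We obtain a $U$-valued function $b$ with $D_ib=c_i$, which vanishes when the $i$th coordinate is a basis vector. Subtract $b$ from $\phi_1$ and $D_jb$ from each $c_j$. This makes $c_i=0$.

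It also preserves any equation $c_j=0$ with $j\ne i$. Indeed, in that case $D_iD_jb=D_jc_i=D_ic_j=0$. So $D_jb$ is linear in the $i$th coordinate and vanishes on a basis, and hence is zero. Treating $i=1,\dots,n$ in turn produces $\phi'$. ∎

## 3. Proof of Theorem 2

We use induction on $d$. Let $\varepsilon>0$ be a small constant depending only on $d$. *Almost all* means all but a proportion $O_d(\varepsilon)$. The implied constant never depends on $\varepsilon$, on $c$, or on the length of any list. We may therefore choose $\varepsilon$ at the end so that all exceptional proportions are as small as required.

### 3.1 Covers

Consider $H$-valued functions on a product of finite sets. A *complex* $\mathcal K$ is a family of sets of coordinates that is closed under taking subsets. A *$\mathcal K$-function* is a sum $\sum_{S\in\mathcal K}g_S(x_S)$.

Write $E\prec\mathcal K$ if there is a list $g_1,\dots,g_L$ of $\mathcal K$-functions, with $L$ bounded, such that
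$$E(x)\in\{g_1(x),\dots,g_L(x)\}\qquad\text{for almost all }x.$$
The choice from the list may depend on $x$ arbitrarily. The relation is preserved by sums and differences.

In the statement $D_iE\prec\mathcal K$, the pair $(s,t)$ counts as the single $i$th coordinate. Since $s$, $t$ and $s+t$ are each uniformly distributed, $E\prec\mathcal K$ implies $D_iE\prec\mathcal K$.

**Lemma 5 (intersection).** *Suppose that $E\prec\mathcal K$ and $E\prec\mathcal L$. If $S$ is a maximal member of $\mathcal K$ and $S\notin\mathcal L$, then $E\prec\mathcal K\setminus\{S\}$.*

*Proof.* Write points as $(x,z)$, where $x$ consists of the coordinates in $S$. Almost all points can be divided into a bounded number $L$ of cells, on each of which
$$E(x,z)=\gamma(x)+g(x,z)=g'(x,z).$$
Here $\gamma,g,g'$ depend on the cell, $g$ is a $(\mathcal K\setminus\{S\})$-function, and $g'$ is an $\mathcal L$-function. If $(x,z)$ and $(x,z')$ lie in the same cell, then
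$$E(x,z)=(g'-g)(x,z')+g(x,z).$$
No member of $\mathcal L$ or of $\mathcal K\setminus\{S\}$ contains $S$. So for a fixed cell and a fixed $z'$, the first term is lower order in $x$, and the right side is a $(\mathcal K\setminus\{S\})$-function.

Outside a further set of density $\varepsilon$, each $(x,z)$ shares its cell with $(x,z')$ for at least a proportion $\varepsilon/L$ of all $z'$. By sampling, boundedly many $z'$ serve almost all points. ∎

### 3.2 From a dense set to almost all points

Let $\mathcal K_0$ be the complex of proper subsets of $[d]$. The $\mathcal K_0$-functions are the lower-order functions.

**Lemma 6.** *Under the hypotheses of Theorem 2, there is a map $q:X\to X$ taking boundedly many values such that $x+q(x)\in A$ for almost all $x$, and $B(x)=F(x+q(x))$ satisfies $D_iB\prec\mathcal K_0$ for all $i$.*

*Proof.* Put $m=\lceil(2/c)\log(1/\varepsilon)\rceil$ and $\eta=\varepsilon c/m^2$. The sets
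$$A_y=\{x\in A: F(y)-F(x)=\ell_{y-x}(x)\}$$
have mean density at least $c$. So at least a proportion $c/2$ of them have density at least $c/2$.

Call a pair $(x,x')$ *weak* if $\mathbb P_y(x,x'\in A_y)<\eta$. On average over $y$, the weak pairs in $A_y^2$ have density at most $\eta$ in $X^2$. Hence some $A'=A_y$ has density at least $c/2$, while its weak pairs have density at most $2\varepsilon/m^2$ in $X^2$.

By sampling, there is a map $q$ taking at most $m$ values such that $x^*=x+q(x)$ lies in $A'$ for almost all $x$. The map $x\mapsto x^*$ is at most $m$-to-one. So for almost all $(x,u)$, the pair $(x^*,(x+u)^*)$ is not weak.

For such $(x,u)$, both points lie in $A_{x+v}$ for at least a proportion $\eta$ of all $v$. For these $v$, writing $a=q(x)$ and $a'=q(x+u)$, we have
$$B(x+u)-B(x)=\ell_{v-a}(x+a)-\ell_{v-u-a'}(x+u+a').$$
Sample $v$, and list all choices of $a$ and $a'$. This gives lower-order functions $\ell_{j,u}$, with $j$ in a bounded range, such that
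$$B(x+u)-B(x)\in\{\ell_{j,u}(x)\}_j\qquad\text{for almost all }(x,u).$$

Let $t\in V_i$. Apply this to the uniformly distributed pairs $(x,u)$ and $(x+t,u-t)$, subtract, and fix $u$ by averaging. For almost all $(x,t)$, the difference $B(x+t)-B(x)$ then lies in a bounded list of functions that are lower order in $x$ for each fixed $t$.

Write $x=(s,w)$, so that $D_iB(s,t,w)=B(x+t)-B(x)-B(t,w)$. For the moment, regard $s$ and $t$ as separate coordinates. We have shown that $D_iB\prec\mathcal K$, where $\mathcal K$ consists of the sets omitting $s$ or some coordinate of $w$. Since $D_iB$ is symmetric in $s$ and $t$, also $D_iB\prec\mathcal L$, where $\mathcal L$ consists of the sets omitting $t$ or some coordinate of $w$.

Lemma 5 removes from $\mathcal K$ the set of all coordinates other than $s$. Each remaining set omits both $s$ and $t$, or omits a coordinate of $w$. Thus $D_iB\prec\mathcal K_0$. ∎

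### 3.3 Removing one set of variables

This is the main step.

**Lemma 7.** *Assume Theorem 2 for fewer than $d$ variables. Let $\mathcal K\subseteq\mathcal K_0$ be a complex with a maximal member $S\neq\emptyset$. If $B:X\to H$ satisfies $D_iB\prec\mathcal K$ for all $i$, then there is a $B'$ with*
$$B-B'\prec\mathcal K\qquad\text{and}\qquad D_iB'\prec\mathcal K\setminus\{S\}\ \text{ for all }i.$$

*Proof.* Write points as $(x,z)$ with $x\in X_S=\prod_{i\in S}V_i$, and put $B_z=B(\cdot,z)$. Let $\mathcal L$ be the complex of sets not containing $S$, and let $\mathcal L^+=\mathcal L\cup\{S\}$. Then $\mathcal K\subseteq\mathcal L^+$.

The $\mathcal L$-functions are exactly the functions that are lower order in $x$ for each fixed $z$. An $\mathcal L^+$-function is an $\mathcal L$-function plus a function of $x$ alone.

**Step 1: there is a function $M(x,z)=M_z(x)$, multilinear in $x$, with $B-M\prec\mathcal L^+$.**

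Move from $x$ to $x+u$ one coordinate at a time. The change in $B_z$ at coordinate $i$ is a value of $D_iB$ plus a term independent of $x_i$. The argument of $D_iB$ is uniformly distributed when $(x,u,z)$ is.

Hence there are a bounded $L$, functions $\gamma_j$, and lower-order functions $\ell_{j,z,u}$, such that for almost all $(x,u,z)$ some $j\in[L]$ satisfies
$$B_z(x+u)-B_z(x)=\gamma_j(x,u)+\ell_{j,z,u}(x).\tag{1}$$
Call such triples *good*, and the others *bad*. The point is that $\gamma_j$ does not depend on $z$, so it cancels when we compare two values of $z$.

Let $\varepsilon_z$ be the proportion of pairs $(x,u)$ that are bad for $z$, so that $\mathbb E_z\varepsilon_z=O_d(\varepsilon)$. Almost all $z$ have $\varepsilon_z\le1/4$. Discard the others, setting $M_z=0$ for them.

Let $A_z$ be the set of $x$ for which at most a proportion $2\varepsilon_z$ of the $u$ are bad. It has density at least $1/2$. Thus
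$$\Gamma_z=\{(x,u,j): x\in A_z\text{ and (1) holds}\}$$
has density at least $1/(4L)$ in $X_S^2\times[L]$.

By packing, there is a set $Z_0$ of bounded size such that each remaining $z$ has some $z'\in Z_0$ with $\Gamma_z\cap\Gamma_{z'}$ dense. Fix the most popular $j$ in this intersection, and subtract the two equations (1). We see that $B_z-B_{z'}$ and $A_z$ satisfy the hypothesis of Theorem 2 on $X_S$, with a large parameter. Since $|S|<d$, there are a multilinear $M_z$, a lower-order $\ell_z$, and a dense set $A_z'\subseteq A_z$ with
$$B_z=M_z+B_{z'}+\ell_z\qquad\text{on }A_z'.\tag{2}$$

We now spread (2) over $X_S$. Because $A'_z\subseteq A_z$, Markov's inequality shows that for all but a proportion $4\varepsilon_z$ of the $y\in X_S$, at least half of the $x\in A_z'$ make $(x,y-x,z)$ good. This exceptional proportion does not depend on the density of $A'_z$.

So for almost all $(y,z)$, there is a dense set of $u$ for which both (1) and (2) apply at $x=y-u$. They give
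$$\begin{aligned}B_z(y)-M_z(y)={}&B_{z'}(y-u)+\gamma_j(y-u,u)\\&+\big[\ell_z(y-u)+\ell_{j,z,u}(y-u)+M_z(y-u)-M_z(y)\big].\end{aligned}$$
For fixed $z'$, $j$ and $u$, the first two terms on the right depend only on $y$, and the bracket is lower order in $y$ for each $z$. The right side is therefore an $\mathcal L^+$-function of $(y,z)$. There are boundedly many choices of $z'$ and $j$. Sampling $u$, for all pairs $(y,z)$ at once, proves that $B-M\prec\mathcal L^+$.

**Step 2: there is a function $M'$ with $M-M'\prec\mathcal L^+$ and $D_iM'\prec\mathcal L$ for all $i$.**

Let $W$ be the space of multilinear maps $X_S\to H$. For $N\in W$ put $\|N\|=\log(1/\alpha)$, where $\alpha$ is the greatest density of a set on which $N$ agrees with a lower-order function.

If $N$ agrees with a lower-order function on a set, then it agrees with one on each translate of that set. This has two consequences.

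- $\|\cdot\|$ is a seminorm. Indeed, sets of densities $\alpha$ and $\alpha'$ have translates that meet in density at least $\alpha\alpha'$.
- Let $\zeta$ denote the coordinates outside $S$. If the maps $N_\zeta\in W$ have uniformly bounded seminorm, then $N(x,\zeta)=N_\zeta(x)$ satisfies $N\prec\mathcal L$. Indeed, each $x$ lies in a large proportion of the translates of the agreement set of $N_\zeta$, and we can sample the translation.

Let $i\notin S$. By Step 1 and the hypothesis on $B$, we have $D_iM\prec\mathcal L^+$. Write $N_\zeta=D_iM(\cdot,\zeta)\in W$, and write the covering list as $\gamma'_j(x)+\ell'_{j,\zeta}(x)$. For almost all $\zeta$, the set
$$\{(x,j):N_\zeta(x)=\gamma'_j(x)+\ell'_{j,\zeta}(x)\}$$
is dense. If the sets for $\zeta$ and $\zeta'$ have dense intersection, then fixing a popular $j$ and subtracting shows that $\|N_\zeta-N_{\zeta'}\|$ is bounded. By packing, almost all $N_\zeta$ are within bounded distance of one of boundedly many elements of $W$.

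Let $U$ be the span of these elements, over all $i\notin S$. Its size is bounded. Apply Lemma 4 to $z\mapsto M_z$, obtaining $z\mapsto M'_z\in W$.

For $i\notin S$, the defects $D_iM'$ have bounded seminorm everywhere, so $D_iM'\prec\mathcal L$. For $i\in S$ they vanish. For almost all $z$, the map $M_z-M'_z$ is an element of $U$ plus a map of bounded seminorm. As $U$ is a bounded list of functions of $x$, this gives $M-M'\prec\mathcal L^+$.

**Step 3: combining the two covers.**

We now have $B-M'\prec\mathcal L^+$. Split each function in the covering list into a function of $x$ and an $\mathcal L$-function. This gives
$$B-M'=a+b,$$
where $b\prec\mathcal L$ and $a(x,z)$ is chosen from a bounded list of functions of $x$. In particular, $a\prec\mathcal K$. Put
$$B'=B-a=M'+b.$$
The first expression gives $D_iB'\prec\mathcal K$, and the second gives $D_iB'\prec\mathcal L$. Lemma 5 now gives $D_iB'\prec\mathcal K\setminus\{S\}$. ∎

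### 3.4 Conclusion

Take $B$ from Lemma 6. Use Lemma 7 to remove the nonempty members of $\mathcal K_0$, in decreasing order of size. When $d=1$ there are none, which starts the induction.

We obtain $B'$ with $B-B'\prec\mathcal K_0$ and $D_iB'\prec\{\emptyset\}$ for all $i$. The $\{\emptyset\}$-functions are constants, so almost all values of each $D_iB'$ lie in a subspace $U\le H$ of bounded size.

Apply Lemma 4 with $K=0$, giving every nonzero vector of $H$ infinite seminorm. It yields a multilinear $M$ with $B'-M\in U$ almost everywhere. Thus $B-M\prec\mathcal K_0$.

By pigeonholing, there are a fixed value $a$ of $q$ and a lower-order $\ell$ such that
$$x+a\in A\qquad\text{and}\qquad F(x+a)=M(x)+\ell(x)$$
for a dense set of $x$. Translating by $a$ proves Theorem 2. ∎

## 4. Proof of Theorem 1

### 4.1 Cauchy–Schwarz

If each $b_i:G\to\mathbb D$ is invariant under translation by $H_i$, then
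$$\big|\mathbb E\, f\,b_1\cdots b_d\big|\le\|f\|_{U(H_1,\dots,H_d)}.\tag{3}$$
Indeed, Cauchy–Schwarz over the cosets of $H_d$ bounds the square of the left side by $\mathbb E_{h\in H_d}\mathbb E\,\partial_hf\,\partial_hb_1\cdots\partial_hb_{d-1}$. Induction and Jensen's inequality finish the proof.

Fix subspaces $H_1,\dots,H_d\le G$, and put $X=H_1\times\dots\times H_d$ and $\Sigma h=h_1+\dots+h_d$. For $f:G\to\mathbb D$ and a multilinear form $\psi$ on $X$, define
$$\square f(h)=\mathbb E_x\partial_{h_1}\cdots\partial_{h_d}f(x),\qquad \Lambda_f(\psi)=\mathbb E_h\,\square f(h)\,\omega^{\psi(h)},\qquad \operatorname{bias}\psi=\Lambda_1(\psi).$$
Expanding the norm on the group $X$, with its coordinate subspaces, gives
$$\Lambda_f(\psi)=\mathbb E_x\big\|h\mapsto f(x+\Sigma h)\omega^{\psi(h)}\big\|_{U(H_1,\dots,H_d)}^{2^d}\ge0 .$$

A *cylinder product* is a product of $\mathbb D$-valued functions on $X$, each independent of some coordinate. For fixed $x$, the expression $\partial_{h_1}\cdots\partial_{h_d}f(x)$ is $f(x+\Sigma h)$ times a cylinder product. So (3) and Jensen's inequality show that every cylinder product $b$ satisfies
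$$\big|\mathbb E_h\,\square f(h)\,\omega^{\psi(h)}b(h)\big|^{2^d}\le\Lambda_f(\psi).\tag{4}$$

If $\alpha$ is another multilinear form, then
$$\Lambda_f(\psi)\operatorname{bias}\alpha=\mathbb E_u\mathbb E_h\,\square f(h)\,\omega^{\psi(h)+\alpha(h+u)}.$$
For each $u$, the function $\omega^{\alpha(h+u)-\alpha(h)}$ is a cylinder product. Hence (4) gives
$$\Lambda_f(\psi+\alpha)\ge\big(\Lambda_f(\psi)\operatorname{bias}\alpha\big)^{2^d}.\tag{5}$$

Call a form *biased* if its bias is large. By (5) with $f=1$, a sum of two biased forms is biased. The bias equals the probability that the linear form in any one chosen variable vanishes identically when the others are random. So scalar multiples of biased forms, and their restrictions to products of subspaces, are biased.

### 4.2 Finding a multilinear form

**Lemma 8.** *If $f:G\to\mathbb D$ and $\|f\|_{U(H_1,\dots,H_d,G)}\ge c$, then $\Lambda_f(\psi)$ is large for some multilinear form $\psi$ on $X$.*

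*Proof.* The hypothesis says that $\mathbb E_h|\square f(h)|^2\ge\delta$, where $\delta=c^{2^{d+1}}$. Write $h=(y,a)$ with $y\in Y=H_1\times\dots\times H_{d-1}$ and $a\in H_d$. For $\xi\in H_d^*$ put
$$\mu_y(\xi)=\mathbb E_a\,\square f(y,a)\,\omega^{\xi(a)}=\mathbb E_x\big|\mathbb E_a\,\partial_{y_1}\cdots\partial_{y_{d-1}}f(x+a)\,\omega^{\xi(a)}\big|^2\ge0 .$$
Then $\sum_\xi\mu_y(\xi)=\square f(y,0)\le1$, and $\sum_\xi\mu_y(\xi)^2=\mathbb E_a|\square f(y,a)|^2$. So if $F(y)$ maximises $\mu_y$, we have $\mathbb E_y\mu_y(F(y))\ge\delta$. This finishes the proof when $d=1$.

Otherwise let $A=\{y:\mu_y(F(y))\ge\delta/2\}$ and $\Phi(y,a)=1_A(y)\omega^{F(y)(a)}$. Then
$$\mathbb E_{h,x}\,\Phi(h)\,\partial_{h_1}\cdots\partial_{h_d}f(x)\ge\delta/2 .$$
On the group $X\times G$, the factor $f(x+\Sigma h)$ is invariant under the subspace $\{(u,-\Sigma u):u\in X\}$. Every other factor of the derivative is independent of some $h_i$. Since $\Phi$ does not depend on $x$, inequality (3) gives $\|\Phi\|_{U(H_1,\dots,H_d,X)}\ge\delta/2$.

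The derivative of $\Phi$ in a direction $t\in H_d$ is $1_A(y)\omega^{F(y)(t)}$. Expanding the norm and averaging over $t$, we obtain
$$\mathbb P_{y,u,v\in Y}\big(y\in A,\ \Delta_{v_1}\cdots\Delta_{v_{d-1}}\Delta_uF(y)=0\big)\ge(\delta/2)^{2^{d+1}}.$$
Substitute $v=y'-y$ and fix $y'$ by averaging. The equation then expresses $\Delta_uF(y)$ as a signed sum of values of $\Delta_uF$ at points where at least one coordinate of $y$ has been replaced by that of $y'$. For each $u$, this sum is lower order in $y$.

By Theorem 2, $F=M+\ell$ on a dense subset of $A$. Since $\mu_y\ge0$, the average $\mathbb E_y\mu_y(M(y)+\ell(y))$ is large. Now apply (4) with $\psi(y,a)=M(y)(a)$ and $b(y,a)=\omega^{\ell(y)(a)}$. ∎

### 4.3 Symmetry

**Lemma 9.** *Suppose that $i\ne j$ and $H_i\le H_j$. Restrict $h_j$ to $H_i$, and let $\psi'$ be $\psi$ with $h_i$ and $h_j$ exchanged. On this restricted domain, $\operatorname{bias}(\psi'-\psi)\ge\Lambda_f(\psi)^8$.*

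*Proof.* In the average defining $\Lambda_f(\psi)$, write $h_i=a$ and $h_j=h_j^0+b$, with $a,b\in H_i$ and $h_j^0\in H_j$. Fix $x$, $h_j^0$ and the other $h_l$. What remains has the form
$$I=\mathbb E_{a,b}\,g_1(a)g_2(b)g_3(a+b)\,\omega^{\beta(a,b)}.$$
Here the $g_l$ are $\mathbb D$-valued, and $\beta(a,b)$ is $\psi$ with $a,b$ in positions $i,j$. By Cauchy–Schwarz,
$$|I|^2\le\mathbb E_{a,a',b}\,g_1(a)\overline{g_1(a')}\,g_3(a+b)\overline{g_3(a'+b)}\,\omega^{\beta(a-a',b)}.$$
Substitute $b=s-a-a'$. For fixed $s$, the summand is $\omega^{\beta(a',a)-\beta(a,a')}$ times a $\mathbb D$-valued function of $a$ and one of $a'$. By (3),
$$|I|^8\le\mathbb E_{a,a'}\,\omega^{\beta(a',a)-\beta(a,a')}.$$
Average over the fixed variables and use Jensen's inequality. ∎

### 4.4 Integration

We prove Theorem 1 by induction on $r$. It suffices to bound the correlation in absolute value, since $g_1$ may be multiplied by a constant of modulus one.

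For $r=0$, fix $x$ by averaging in the definition of $\|f\|_{U(G_1,\dots,G_k)}^{2^k}$. This shows that a translate of $f$, and hence $f$ itself, has correlation at least $c^{2^k}$ with a cylinder product.

Let $1\le r<p$. Put $d=k+r-1$ and $(H_1,\dots,H_d)=(G_1,\dots,G_k,G,\dots,G)$, and take $\psi$ from Lemma 8. It suffices to find a polynomial $P$ of degree at most $d$ such that
$$\rho-\psi\ \text{ is biased on }X,\qquad\text{where }\rho(h)=\Delta_{h_1}\cdots\Delta_{h_d}P.\tag{6}$$
Indeed, (5) then shows that $\Lambda_f(\rho)=\|f\omega^P\|_{U(H_1,\dots,H_d)}^{2^d}$ is large, and the case $r-1$ applies to $f\omega^P$.

A *type* is a map $\tau:[d]\to[k]$ with $\tau(i)=i$ for $i\le k$. Put $X_\tau=\prod_iG_{\tau(i)}$, and let $\pi_j:G\to G_j$ be the projections. Every multilinear form $\alpha$ on $X$ satisfies
$$\alpha(h)=\sum_\tau\alpha(\pi_{\tau(1)}h_1,\dots,\pi_{\tau(d)}h_d).$$
So $\alpha$ is biased if its restriction to each $X_\tau$ is biased.

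Suppose that $\sigma\in S_d$, and that both $\tau$ and $\tau\circ\sigma$ are types. Then
$$\psi(h_{\sigma(1)},\dots,h_{\sigma(d)})-\psi(h)\quad\text{is biased on }X_\tau.\tag{7}$$
To see this, note that for $i\le k$, either $\sigma(i)=i$, or $\sigma(i)>k$ and $h_{\sigma(i)}\in G_i$. In the second case, exchange the entries in positions $i$ and $\sigma(i)$. Then put the positions beyond $k$ in the required order by transpositions. By Lemma 9, each of these at most $d$ exchanges alters the form by a biased form.

Call two types equivalent if their fibres over each $j\in[k]$ have the same size. Let $\mathcal T$ contain one type from each class, and put $N_\nu=\prod_j|\nu^{-1}(j)|!$. Every fibre has size at most $r<p$, so $N_\nu$ is invertible in $\mathbb F_p$. Define
$$P(x)=\sum_{\nu\in\mathcal T}N_\nu^{-1}\,\psi(\pi_{\nu(1)}x,\dots,\pi_{\nu(d)}x).$$
By polarisation,
$$\rho(h)=\sum_{\nu\in\mathcal T}N_\nu^{-1}\sum_{\sigma\in S_d}\psi(\pi_{\nu(1)}h_{\sigma(1)},\dots,\pi_{\nu(d)}h_{\sigma(d)}).$$
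On $X_\tau$, only the terms with $\tau\circ\sigma=\nu$ survive. They all have the same $\nu$, and there are exactly $N_\nu$ of them. By (7), $\rho-\psi$ is biased on $X_\tau$. This proves (6), and with it Theorem 1. ∎

## Appendix. The boundary case $r=p$

Nothing here is needed for Theorem 1.

A *product* is a multilinear form $\beta(h_J)\gamma(h_{J^c})$ with $J$ and $J^c$ nonempty. The *partition rank* of a form is the least number of products that sum to it. It is infinite for a nonzero linear form. We use two published facts about forms in $n$ variables.

- Partition rank at most $t$ implies bias at least $p^{-t}$ [L].
- Bias at least $p^{-t}$, where $t\ge2$, implies partition rank at most $t^{O_{n,p}(1)}$ [J, M19].

### A.1 Failure for $k\ge2$

Let $G_i=\mathbb F_p^n$. Write $|t|\in\{0,\dots,p-1\}$ for the representative of $t\in\mathbb F_p$, and set
$$Q(x)=p^{-2}\sum_{j=1}^n|x_{1j}|\cdots|x_{kj}|\in\mathbb R/\mathbb Z,\qquad f=e^{2\pi iQ}.$$
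Any $k+p$ additive derivatives annihilate $Q$ [TZ12, Lemma 1.7]. So the norm of $f$ in Theorem 1, with $r=p$, equals $1$.

Let $P:G\to\mathbb F_p$ have degree at most $d=k+p-1$. For $h_i\in G_1$ and $w_i\in G_i$, put
$$T(h_1,\dots,h_p,w_2,\dots,w_k)=\Delta_{h_1}\cdots\Delta_{h_p}\Delta_{w_2}\cdots\Delta_{w_k}(Q+P/p).$$
This is a multilinear form with values in $\frac1p\mathbb Z/\mathbb Z\cong\mathbb F_p$, and it is symmetric in the $h_i$. By (3), the correlation in Theorem 1 is at most $(\operatorname{bias}T)^{1/2^d}$.

The operator $\Delta_h^p$ kills $\mathbb F_p$-valued functions. Also $\Delta_1|t|=1-p\,1_{t=-1}$, which gives $\Delta_1^p|t|\equiv-p\pmod{p^2}$. By symmetry and the divisibility of the multinomial coefficients by $p$, we have the identity of formal polynomials
$$T(h,\dots,h,w)=\sum_j (h)_j^p\,T(e_j,\dots,e_j,w)=-\sum_j(h)_j^p\,w_{2j}\cdots w_{kj},$$
where $(h)_j$ is the $j$th coordinate of $h$.

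If $T$ has partition rank $m$, this polynomial is a sum of $m$ products of two homogeneous polynomials of positive degree. Over $\overline{\mathbb F}_p$, all its partial derivatives vanish on the common zero set of the factors, which has codimension at most $2m$. But the partial derivatives in $w_{21},\dots,w_{2n}$ are nonconstant monomials in disjoint sets of variables, so their common zero set has codimension $n$.

Hence $m\ge n/2$. The correlation therefore tends to $0$ as $n\to\infty$, uniformly in $P$ and the $g_i$. ∎

### A.2 The case $k=1$

For a partition $\pi$ of the $n$ variables, a *$\pi$-product* is a multilinear form $\prod_{I\in\pi}\beta_I(h_I)$. A product $\beta(h_J)\gamma(h_{J^c})$ *splits* $I$ if both $J$ and $J^c$ meet $I$. A *short* sum is one with boundedly many terms. Results of the following kind are due to Karam [K]. We include a proof for the sake of the bounds.

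**Lemma 10.** *Suppose that $T$ is a short sum of $\pi$-products, and also a short sum of products each splitting a block of $\pi$. Then $T$ is a short sum of $\pi'$-products, with each $\pi'$ strictly finer than $\pi$.*

*Proof.* For some bounded $R\ge2$, we have $T\in\bigotimes_{I\in\pi}U_I$, where each $U_I$ is a space of forms of dimension at most $R$, and the second sum has at most $R$ terms. We claim that if $T\ne0$, then some nonzero element of some $U_I$ has partition rank at most $R^{O_{n,p}(1)}$.

We prove the claim by induction on the number of blocks. For one block, take $T$ itself. Otherwise let $R^C$ be the bound for one block fewer, and let $m=R^{C'}$ with $C'$ sufficiently large. Suppose that every nonzero element of every $U_I$ has partition rank greater than $R^{C''}$, with $C''$ larger still. All these elements then have bias less than $p^{-m}$.

Fix a block $I_1$. In each variable outside $I_1$, substitute an independent random linear map from $\mathbb F_p^m$. For $I\ne I_1$, a nonzero element of $U_I$ then has expected bias at most $(n+1)p^{-m}$. There are at most $np^R$ such elements. So some substitution leaves them all with bias less than $p^{-R^C}$, and hence with partition rank greater than $R^C$. In particular they remain nonzero, and so does $T$.

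Expand in monomials in the new variables. Then $T$ has at most $m^n$ coefficients, all in $U_{I_1}$. The coefficients of the products that split $I_1$ span a space $W$ whose elements have partition rank at most $Rm^n$. Thus $W\cap U_{I_1}=0$.

Apply a linear functional on forms in $h_{I_1}$ that kills $W$ but not every coefficient of $T$. The result is a nonzero element of $\bigotimes_{I\ne I_1}U_I$ that is a sum of at most $R$ products, each splitting a block. This contradicts the inductive hypothesis and proves the claim.

Given $u\in U_I$ as in the claim, write $U_I=\langle u\rangle\oplus U_I'$. The component of $T$ along $u$ is a sum of $R^{O(1)}$ products over strictly finer partitions, each of which splits a block. Subtract it, and repeat with $U_I'$ in place of $U_I$ and $R^{O(1)}$ in place of $R$. Each round lowers $\sum_I\dim U_I$, so the total number of terms is at most doubly exponential in $O_{n,p}(R)$. ∎

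Now let $k=1$ and $r=d=p$. As in Section 4.4, it suffices to prove (6), since Theorem 1 covers $r=p-1$. By Lemma 9, $\psi$ differs from each of its permutations by a form of bounded partition rank. We are free to alter $\psi$ by forms of bounded partition rank.

Let $\sigma$ be the cyclic shift of the $p$ variables. We maintain the following statement: $(1-\sigma)\psi$ is a short sum of products over partitions in a family $\mathcal P$ that is closed under rotation and refinement. Initially $\mathcal P$ consists of all partitions with at least two blocks.

Let $\pi$ be a coarsest member of $\mathcal P$, and suppose it is not the partition into singletons. Since $p$ is prime, its $p$ rotations are distinct. Subtracting $t+\sigma t+\dots+\sigma^{j-1}t$ from $\psi$ replaces a term $t$ of $(1-\sigma)\psi$ by $\sigma^jt$. We may therefore assume that $\pi$ is the only one of its rotations that occurs.

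Let $T$ be the sum of the $\pi$-products that occur. The identity $\sum_{j=0}^{p-1}\sigma^j(1-\sigma)\psi=0$ expresses $T$ as a short sum of products over partitions in $\mathcal P\setminus\{\pi\}$. Each of these splits a block of $\pi$. By Lemma 10, we may remove $\pi$ and its rotations from $\mathcal P$.

After $O_p(1)$ steps, $(1-\sigma)\psi$ is a short sum of products of linear forms. Their common kernel $G'$ has bounded codimension, and on it $\psi$ is $\sigma$-invariant. Average over the $(p-1)!$ cosets of $\langle\sigma\rangle$ in $S_p$. This gives a symmetric form $\rho$ on $G'$ that differs from $\psi$ there by a form of bounded partition rank.

The map $h\mapsto\rho(h,\dots,h)$ is additive. After shrinking $G'$ by at most one dimension, it is zero. In coordinates on $G'$, put
$$P(x)=\sum_{\substack{j_1\le\dots\le j_p\\ \text{not all equal}}}\frac{\rho(e_{j_1},\dots,e_{j_p})}{\prod_a|\{i:j_i=a\}|!}\,x_{j_1}\cdots x_{j_p}.$$
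The denominators are invertible, and $\Delta_{h_1}\cdots\Delta_{h_p}P=\rho(h)$ on $G'$.

Extend $P$ to $G$ by composing with a projection onto $G'$. Composing each variable of $\psi$ with this projection changes $\psi$ by a form of partition rank at most $p\operatorname{codim}G'$. So (6) holds, and Theorem 1′ is proved. ∎

## References

- [BSST] A. Berger, A. Sah, M. Sawhney, J. Tidor, *Non-classical polynomials and the inverse theorem*, arXiv:2107.07495.
- [BTZ] V. Bergelson, T. Tao, T. Ziegler, *An inverse theorem for the uniformity seminorms associated with the action of $\mathbb F_p^\infty$*, Geom. Funct. Anal. 19 (2010).
- [BLR] M. Blum, M. Luby, R. Rubinfeld, *Self-testing/correcting with applications to numerical problems*, J. Comput. System Sci. 47 (1993).
- [BV] A. Bogdanov, E. Viola, *Pseudorandom bits for polynomials*, SIAM J. Comput. 39 (2010).
- [G] W. T. Gowers, *A new proof of Szemerédi's theorem*, Geom. Funct. Anal. 11 (2001).
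- [GM] W. T. Gowers, L. Milićević, *An inverse theorem for Freiman multi-homomorphisms*, arXiv:2002.11667.
- [GP] B. Green, S. Peluse, *A polynomial inverse theorem for the $U^4(\mathbf F_p^n)$-norm*, arXiv:2612.13906.
- [GT] B. Green, T. Tao, *An inverse theorem for the Gowers $U^3(G)$ norm*, Proc. Edinb. Math. Soc. 51 (2008).
- [J] O. Janzer, *Polynomial bound for the partition rank vs the analytic rank of tensors*, Discrete Analysis 2020:7.
- [K] T. Karam, *The interplay between bounded ranks of tensors arising from partitions*, arXiv:2310.11356.
- [KZ] D. Kazhdan, T. Ziegler, *Approximate cohomology*, Selecta Math. 24 (2018).
- [L] S. Lovett, *The analytic rank of tensors and its applications*, Discrete Analysis 2019:7.
- [Ma] F. Manners, *Quantitative bounds in the inverse theorem for the Gowers $U^{s+1}$-norms over cyclic groups*, arXiv:1811.00718.
- [M19] L. Milićević, *Polynomial bound for partition rank in terms of analytic rank*, Geom. Funct. Anal. 29 (2019).
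- [M21] L. Milićević, *An inverse theorem for certain directional Gowers uniformity norms*, arXiv:2103.06354.
- [M26] L. Milićević, *A quasipolynomial inverse theorem for the $U^k(\mathbb F_p^n)$ norm in the high characteristic*, arXiv:2609.33733.
- [P] S. Peluse, *Another proof of the $U^4(\mathbf F_p^n)$-inverse theorem*, arXiv:2609.15788.
- [S] A. Samorodnitsky, *Low-degree tests at large distances*, STOC 2007.
- [TZ10] T. Tao, T. Ziegler, *The inverse conjecture for the Gowers norm over finite fields via the correspondence principle*, Anal. PDE 3 (2010).
- [TZ12] T. Tao, T. Ziegler, *The inverse conjecture for the Gowers norm over finite fields in low characteristic*, Ann. Comb. 16 (2012).
- [T] J. Tidor, *Quantitative bounds for the $U^4$-inverse theorem over low characteristic finite fields*, arXiv:2109.13108.
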